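\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\nrd}{\operatorname{nrd}}
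\newcommand{\ob}{\operatorname{ob}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\LH}{LH^{\mathrm{cong}}_{2-2k}}

\begin{document}

\title[A converse theorem for the singular theta lift]{A converse theorem for the singular theta lift in signature $(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the singular theta lift from harmonic weak Maass forms of weight $3/2-k$ to locally harmonic Maass forms of weight $2-2k$. Here $k\ge1$, and the lattice ranges over all even lattices in any rational space of signature $(2,1)$. We then characterise the lifts of weakly holomorphic forms: they are the forms all of whose adelic conjugates are local polynomials. In particular, a lift of Crawford and Funke which is annihilated by $\xi$ is always the lift of a weakly holomorphic form, even if its input has a non-zero shadow. For $\Gamma_0(N)$ we compute the codimension of these lifts among the local polynomials of congruence type.
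\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}
Borcherds' regularised theta lift \cite{Bo1} was extended to harmonic weak Maass forms in \cite{Br1,BF}. In signature $(2,1)$ one such lift produces the locally harmonic Maass forms of Bringmann, Kane, and Kohnen \cite{BKK}, which jump along geodesics. H\"ovel \cite{Ho} constructed it in weight $0$, and Bringmann, Kane, and Viazovska \cite{BKV} in level one. Crawford and Funke \cite{CF} treated all weights $2-2k\le 0$ and twists by genus characters. Their main theorem says that the lift $\Phi_{\Delta,r,k}(z,f)$ is a locally harmonic Maass form for $\Gamma_0(N)$; it is proved for square-free $N$ in \cite[Theorem~6.8]{CF}. Lifts of Poincar\'e series for more general isotropic lattices appear in \cite{ABMS}, and Kiefer \cite{Ki} has found analogues in signature $(2,n)$.

The lift of a weakly holomorphic form is a local polynomial, see \cite[Section~10]{Bo1}. Modular local polynomials were studied in \cite{BK}, and they detect the vanishing of central $L$-values \cite{EGKR,MMRW,Do}. One would like to know which of them are lifts of weakly holomorphic forms. This is the counterpart for geodesics of the converse problem for automorphic products \cite[Problem~16.10]{Bo1}. In higher rank Bruinier \cite{Br1,Br2} solved the latter for large classes of lattices, in some cases after passing to a sublattice; see also \cite{Me}, and \cite{Ba} for signature $(n,1)$. His method reduces the problem to the injectivity of a theta lift on cusp forms. In our situation that lift is the Shimura lift, and vanishing central $L$-values give it a kernel. For products on curves there are counterexamples of a similar origin \cite[Section~8.3]{BO}, and the converse theorem of Bruinier and Schwagenscheidt \cite{BS} admits harmonic Maass forms as inputs.

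This paper answers the question for geodesics, with no hypothesis on the weight, the level, the quadratic space or any $L$-value. The main idea is to use the failure of strong approximation on a ternary quadric. It provides harmonic Maass forms whose lift is zero although their shadow is not. Waldspurger's theory \cite{W1,W2} shows that there are enough of these to remove every shadow coming from a vanishing central value. The obstruction that remains is governed by local root numbers and, in weight $0$, by the cusps.

\subsection{Statement of Results}\label{results}
Fix an integer $k\geq1$. Any rational quadratic space of signature $(2,1)$ can be written as
\[
V=\{\lambda\in B\mid \operatorname{tr}(\lambda)=0\},\qquad Q(\lambda)=-t\nrd(\lambda),
\]
where $B$ is an indefinite quaternion algebra over $\Q$ and $t\in\Q_{>0}$. We embed $B$ in $\mathrm M_2(\R)$, in the usual way if $B=\mathrm M_2(\Q)$. We write $[a,b,c]=\begin{psmallmatrix}-b&-2c\\2a&b\end{psmallmatrix}$, so that $Q([a,b,c])=t(b^2-4ac)$. For $\lambda=[a,b,c]$ and $z=x+iy$ put
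\[
p_z(\lambda)\coloneqq\frac{\sqrt t}{y}\,(a|z|^2+bx+c),\qquad q_z(\lambda)\coloneqq\sqrt t\,(az^2+bz+c).
\]
If $Q(\lambda)>0$, then $J_\lambda(z)\coloneqq\frac12\sgn(p_z(\lambda))\,q_z(\lambda)^{k-1}$ jumps along the geodesic $p_z(\lambda)=0$.

Let $\cS$ be the span of the characteristic functions of all cosets of lattices in $V$. A \emph{congruence cycle} is a finite sum of formal series
\[
Z(m,\varphi)\coloneqq\sum_{\lambda\in V,\ Q(\lambda)=m}\varphi(\lambda)J_\lambda\qquad(m\in\Q_{>0},\ \varphi\in\cS),
\]
in which proportional vectors are collected by the rule $J_{r\lambda}=\sgn(r)r^{k-1}J_\lambda$. We denote the space of these by $\cZ$. A function $F$ on $\H$ \emph{has cycle $Z$} if, near each $z_0\in\H$, it differs by a smooth function from the sum of the terms of $Z$ with $p_{z_0}(\lambda)=0$.

We say that a locally harmonic Maass form of weight $2-2k$ for a congruence subgroup of the norm one group $B^1$ is \emph{of congruence type} if it has a cycle in $\cZ$ and is $O(y^{2k-2})$ at every cusp. These forms make up a space $\LH$, which does not depend on $t$. \emph{For $k=1$ we identify forms which differ by a constant throughout.}

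Let $H$ be the union, over all even lattices $L\subset V$, of the spaces $H_{3/2-k,\overline\rho_L}$ of harmonic weak Maass forms with cuspidal shadow. Let $M^!\subset H$ consist of the weakly holomorphic forms. The singular theta lift $\Phi(z,f)$ is defined for all $f\in H$, and the lifts $\Phi_{\Delta,r,k}$ are special cases.

\begin{theorem}[Theorems \ref{properties} and \ref{image}]\label{intro1}
The singular theta lift is a surjective map
\[
\Phi:H\longrightarrow\LH.
\]
At every cusp $\Phi(z,f)$ is $O(y^k)$, and it is bounded if $k=1$. In particular, $\Phi_{\Delta,r,k}(z,f)$ is a locally harmonic Maass form for $\Gamma_0(N)$ for every $N$.
\end{theorem}

This needs only direct estimates. Most of the paper concerns the image of $M^!$. We call $F$ a \emph{local polynomial} if it is a polynomial in $z$ of degree at most $2k-2$ on each component of the complement of its geodesics. For simplicity let $B=\mathrm M_2(\Q)$ in the rest of this section. Each $\varepsilon\in\prod_p\{\pm1\}\subset\widehat\Z^\times$ acts on congruence conditions through
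\[
r_\varepsilon:[a,b,c]\longmapsto[a,\varepsilon b,c].
\]
We show that this induces an action $F\mapsto F^\varepsilon$ on $\LH$. Its orbits are finite, but it does not in general come from a map of $\H$. Our main result is the following.

\begin{theorem}[Theorem \ref{converse}]\label{intro2}
A form $F\in\LH$ is the lift of a weakly holomorphic form if and only if all its conjugates $F^\varepsilon$ are local polynomials.
\end{theorem}

Theorem \ref{converse} contains the corresponding statement for compact Shimura curves. The weakly holomorphic form will usually belong to a smaller lattice than a given preimage of $F$, and we do not bound the index. In two cases the conjugates need not be tested.

\begin{corollary}[Corollary \ref{twocases}]
\leavevmode
\begin{enumerate}
\item Let $N$ be arbitrary and let $F$ be a finite sum of lifts $\Phi_{\Delta,r,k}(z,f)$ of level $N$. Then $F\in\Phi(M^!)$ if and only if $\xi_{2-2k}F=0$.
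\item Every local polynomial of congruence type for a group $\Gamma(p^n)$, with $p$ prime and $n\ge0$, lies in $\Phi(M^!)$.
\end{enumerate}
\end{corollary}

Part (1) applies whenever the shadow of $f$ lies in the kernel of the Shimura lift. In general the conjugates cannot be omitted. For instance, the characteristic function of the $\Gamma(6)$-orbit of a Farey triangle is a locally constant theta lift, but for no lattice is it the lift of a weakly holomorphic form (Example \ref{farey}).

For $\Gamma_0(N)$ we measure this failure exactly. Given a newform $g$, let $N_g$ be its level and $s(g)$ the number of primes at which its local representation is square-integrable. Let $c_p$ be the number of orbits on $\mathbb P^1(\Q_p)$ of the closure of $\Gamma_0(N)$ in $\SL_2(\Z_p)$. Thus $c_p\ge2$ for $p\mid N$, with equality if $p^2\nmid N$.

\begin{theorem}[Theorem \ref{codim}]
Among the local polynomials of congruence type and weight $2-2k$ for $\Gamma_0(N)$, the lifts of weakly holomorphic forms have codimension
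\begin{equation}\label{formula}
\sum_{g}\sigma_0(N/N_g)\max\big(2^{s(g)}-2,\,0\big)+\delta_{k,1}\bigg(\frac12+\frac12\prod_{p\mid N}(2c_p-1)-\prod_{p\mid N}c_p\bigg).
\end{equation}
Here $g$ runs over the newforms of weight $2k$, trivial character and level dividing $N$. The codimension is zero for all $k$ if and only if $N$ has at most one prime factor.
\end{theorem}

\section{Preliminaries}

\subsection{The Weil Representation}
We follow the adelic formulation of \cite{Ku2}. The space $\cS$ is the Schwartz space of $V(\A_f)$. It is the union of the spaces $\C[L'/L]$ over all even lattices $L$, where $\mathfrak e_\mu$ is the characteristic function of $\mu+L$. The group $G\coloneqq\Mp_2(\A_f)$ acts on $\cS$ by the Weil representation. The group $O\coloneqq\Orth(V)(\A_f)$ acts by $h\varphi=\varphi\circ h^{-1}$, and the two actions commute.

The inverse image $G_\Q$ of $\SL_2(\Q)$ in $\Mp_2(\R)$ embeds densely in $G$. The inverse image $\tilde\Gamma$ of $\SL_2(\Z)$ acts on $\C[L'/L]$ by $\overline\rho_L$. For $r\in\Q_{>0}$, the standard lifts $n(r)$ of $\begin{psmallmatrix}1&r\\0&1\end{psmallmatrix}$ and $d(r)$ of $\diag(r,1/r)$ act by
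\begin{equation}\label{weil}
n(r)\varphi(\lambda)=e(-rQ(\lambda))\varphi(\lambda),\qquad d(r)\varphi(\lambda)=r^{-3/2}\varphi(r\lambda)\qquad(\lambda\in V).
\end{equation}

Let $\cC$ be the space of scalar-valued cusp forms of weight $k+1/2$ and arbitrary level, and let $a_m(g)$ be the coefficient of $e(m\tau)$ in $g\in\cC$. The action $\gamma g=g|_{k+1/2}\gamma^{-1}$ of $G_\Q$ extends to an admissible unitary representation of $G$. An element of $S_{k+1/2,\rho_L}$ is the same thing as a $\tilde\Gamma$-map $\C[L'/L]\to\cC$.

\subsection{Vector-Valued Forms}
We regard $f\in H$ as a function of $\tau=u+iv\in\H$ with values in $\cS$. Then $O$ acts on $H$ and preserves $M^!$. If $f\in H_{3/2-k,\overline\rho_L}$, then
\begin{equation}\label{principal}
f(\tau)=\sum_{m\geq0}\varphi_m\,e(-m\tau)+O(e^{-\epsilon v})\qquad(v\to\infty)
\end{equation}
for some $\epsilon>0$. The sum is finite, $\varphi_m\in\C[L'/L]$ is supported where $Q\equiv m\pmod 1$, and $\varphi_m(-\lambda)=(-1)^k\varphi_m(\lambda)$. We put
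\[
Z(f)\coloneqq\sum_{m>0}Z(m,\varphi_m),\qquad \{g,f\}\coloneqq\sum_{m>0}a_m(g(\varphi_m))\quad(g\in S_{k+1/2,\rho_L}).
\]
We write $R_\kappa$ and $L_\kappa$ for the raising and lowering operators, and $\xi_\kappa f=2iv^\kappa\overline{\partial f/\partial\overline\tau}$.

\begin{proposition}[{\cite[Section~3]{BF}}]\label{BFprop}
\leavevmode
\begin{enumerate}
\item The Petersson product $(g,\xi_{3/2-k}f)$ equals $\{g,f\}$.
\item This pairing is perfect between $S_{k+1/2,\rho_L}$ and $H_{3/2-k,\overline\rho_L}/M^!_{3/2-k,\overline\rho_L}$.
\item Every finite family $(\varphi_m)_{m>0}$ with the above support and parity occurs for some $f$.
\end{enumerate}
\end{proposition}

\subsection{Locally Harmonic Maass Forms}
We use the definition in \cite[Section~2.3]{CF}. It asks for modularity, harmonicity off an exceptional set, polynomial growth at the cusps, and that the value at each point be the mean of the limits from the adjacent chambers. The last condition holds for every function with a cycle in $\cZ$. Indeed, the finitely many geodesics through a point cut a neighbourhood into pairs of opposite sectors, on which each $\sgn p_z(\lambda)$ takes opposite values.

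\section{The Setting}

For $\gamma\in\GL_2(\R)$, acting on $V(\R)$ by conjugation, and $z\in\C\setminus\R$, we have
\begin{equation}\label{pq}
p_{\gamma z}(\gamma\lambda)=p_z(\lambda),\qquad q_{\gamma z}(\gamma\lambda)=\frac{\det\gamma}{j(\gamma,z)^2}\,q_z(\lambda),\qquad \frac{|q_z|^2}{y^2}=Q+p_z^2.
\end{equation}

\subsection{Conjugate Cycles}
Every $h\in O$ is uniquely of the form $\lambda\mapsto\varepsilon g\lambda g^{-1}$ with $\varepsilon\in\prod_p\{\pm1\}$ and $g\in B(\A_f)^\times/\A_f^\times$. Let $\epsilon(B_p)$ be $1$ if $B_p$ is split and $-1$ otherwise. For $m\in\Q_{>0}$ let $\eta_m$ be the Hecke character of $\Q(\sqrt{m/t})$, trivial if $m/t$ is a square. We define a character of $O$ by
\[
\chi_m(h)\coloneqq\eta_m(\varepsilon\nrd g)\prod_{p:\ \epsilon(B_p)=-1}\varepsilon_p .
\]
Let $\cX$ be the group generated by the $\chi_m$, and let $\cG\subset O$ be their common kernel. Then $\cG$ contains $\Orth(V)(\Q)$, and $O/\cG$ is a compact abelian group with dual $\cX$. Note that $\chi_m\chi_{m'}\chi_{m''}=\chi_{mm'm''}$.

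Put $\Omega_m\coloneqq\{\lambda\in V(\A_f)\mid Q(\lambda)=m\}$. The next lemma is a form of the classical theory of spinor exceptions, see \cite{Kn,CTX}.

\begin{lemma}\label{closure}
Suppose $\Omega_m\neq\emptyset$. There is a locally constant function $e_m:\Omega_m\to\{\pm1\}$ such that $e_m(h\lambda)=\chi_m(h)e_m(\lambda)$ for $h\in O$, and such that the closure of $\Omega_m\cap V$ is $\{e_m=1\}$.
\end{lemma}

\begin{proof}
By the Hasse principle there is $\lambda_0\in\Omega_m\cap V$. Let $E=\Q[\lambda_0]$. Then $\Omega_m\cong B(\A_f)^\times/E(\A_f)^\times$, and we may set $e_m(g\lambda_0g^{-1})=\eta_m(\nrd g)$. Choose $j\in B^\times$ anticommuting with $\lambda_0$. For a given $\varepsilon$, let $g_p=j$ where $\varepsilon_p=-1$ and $g_p=1$ elsewhere. Then $\varepsilon\lambda_0=g\lambda_0g^{-1}$, so in terms of Hilbert symbols
\[
e_m(\varepsilon\lambda_0)=\prod_{\varepsilon_p=-1}(m/t,-j^2)_p=\eta_m(\varepsilon)\prod_{\varepsilon_p=-1}\epsilon(B_p)=\chi_m(\varepsilon).
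\]
This gives the transformation law.

The rational points form the $B^\times$-orbit of $\lambda_0$, and $e_m=1$ on them because $\eta_m$ is trivial at infinity. Conversely, if $\eta_m(\nrd g)=1$, then $\nrd g\in\Q^\times\nrd(E(\A_f)^\times)$ by class field theory. As $\nrd B^\times=\Q^\times$, we get $g\in B^\times B^1(\A_f)E(\A_f)^\times$. Strong approximation for $B^1$ finishes the proof.
\end{proof}

\begin{proposition}\label{action}
The rule $hZ(m,\varphi)=Z(m,h\varphi)$ defines a smooth action of $\cG$ on $\cZ$. If $B=\mathrm M_2(\Q)$, then $r_\varepsilon\in\cG$, and the $\cG$-orbit of $Z$ consists of the cycles $\gamma r_\varepsilon Z$ with $\gamma\in\GL_2(\Q)$.
\end{proposition}

\begin{proof}
The identities
\begin{equation}\label{homog}
Z(r^2m,\varphi)=\sgn(r)r^{k-1}Z(m,\varphi(r\,\cdot))\qquad(r\in\Q^\times)
\end{equation}
are respected by $\varphi\mapsto h\varphi$. Using them, we can write any cycle as $\sum Z(m,\varphi_m)$ with the $m$ in distinct square classes and $\varphi_m$ of parity $(-1)^k$. Such a sum is zero exactly when each $\varphi_m$ vanishes on $\Omega_m\cap V$. By Lemma \ref{closure} this condition is stable under $\cG$.

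In the split case $r_\varepsilon$ corresponds to the pair $(\varepsilon,\diag(\varepsilon,1))$, so it lies in $\cG$. Every element of $\cG$ is therefore $gr_\varepsilon$ with $g\in\PGL_2(\A_f)$ and $\det g\in\Q^\times\A_f^{\times2}$. By strong approximation such a $g$ is a limit of elements of $\PGL_2(\Q)$.
\end{proof}

\subsection{Kernel Functions}
For $\varphi\in\cS$ we use the kernels
\begin{align*}
\theta(\tau,z,\varphi)&\coloneqq v^{3/2}\sum_{\lambda\in V}\varphi(\lambda)\,p_z(\lambda)q_z(\lambda)^{k-1}e^{-4\pi vp_z(\lambda)^2}e(Q(\lambda)\tau),\\
\theta^*(\tau,z,\varphi)&\coloneqq v^{1/2}y^{-2k}\sum_{\lambda\in V}\varphi(\lambda)\,q_z(\lambda)^{k}e^{-4\pi vp_z(\lambda)^2}e(Q(\lambda)\tau).
\end{align*}
They have weights $k-3/2$ and $k+1/2$ in $\tau$, and they are $G_\Q$-equivariant in $\varphi$. From $\partial_{\overline z}p_z=q_z/(2iy^2)$ and $\partial_z(q_z/y^2)=ip_z/y^2$ one obtains, term by term,
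\begin{equation}\label{diff}
\partial_{\overline z}\theta=-iy^{2k-2}L_{k+1/2}\theta^*,\qquad \partial_z\theta^*=iy^{-2k}R_{k-3/2}\theta.
\end{equation}
Let $\vartheta_z(\varphi)\in\cC$ be the orthogonal projection of $\theta^*(\cdot,z,\varphi)$ to the cusp forms. Then $\vartheta_z:\cS\to\cC$ is a $G$-map. The image of the raising operator is orthogonal to cusp forms, so $\vartheta_z$ is antiholomorphic in $z$.

\section{The Singular Theta Lift}

\begin{definition}
Let $\mathcal F_T$ be the standard fundamental domain $\mathcal F$ for $\SL_2(\Z)$, cut off at height $T$. For $f\in H$ put
\[
\Phi(z,f)\coloneqq\lim_{T\to\infty}\int_{\mathcal F_T}\theta(\tau,z,f(\tau))\frac{du\,dv}{v^2}.
\]
\end{definition}

\begin{remark}
Let $B=\mathrm M_2(\Q)$ and $t=N/|\Delta|$. Up to a constant, the components of the kernel $\Theta_{\Delta,r,k}$ of \cite{CF} are $\theta(\tau,z,\psi_\mu)$ for certain $\Gamma_0(N)$-invariant functions $\psi_\mu\in\cS$, $\mu\in\Z/2N\Z$, built from the genus character $\chi_\Delta$. The map $\mathfrak e_\mu\mapsto\psi_\mu$ is $\tilde\Gamma$-equivariant \cite[Section~3]{AE}. Hence every $\Phi_{\Delta,r,k}(z,f)$ is the lift of a $\Gamma_0(N)$-invariant element of $H$.
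\end{remark}

Parts (2) and (4) of the next theorem are proved along the lines of \cite[Sections~4 and~7]{CF}. The estimate in (3) replaces the use made there of the Fourier expansion and the Atkin--Lehner involutions.

\begin{theorem}\label{properties}
Let $f\in H$.
\begin{enumerate}
\item If $\gamma\in B^\times$ has positive norm, then $\Phi(\cdot,\gamma f)|_{2-2k}\gamma=\Phi(\cdot,f)$.
\item $\Phi(z,f)$ converges for all $z\in\H$ and has cycle $Z(f)$.
\item At every cusp $\Phi(z,f)$ is $O(y^k)$, and $O(1)$ if $k=1$.
\item Off the geodesics of $Z(f)$ we have $\xi_{2-2k}\Phi(z,f)=2\overline{\{\vartheta_z,f\}}$. The right hand side is a holomorphic modular form of weight $2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{pq}. For (2), let $f_1$ equal $f$ for $v\le1$, and $f$ minus the sum in \eqref{principal} for $v>1$. Integrating that sum first over $u$ gives
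\begin{equation}\label{split}
\Phi(z,f)=\int_{\mathcal F}\theta(\tau,z,f_1(\tau))\frac{du\,dv}{v^2}+\sum_{m\geq0}\ \sum_{Q(\lambda)=m}\varphi_m(\lambda)q_z(\lambda)^{k-1}E(p_z(\lambda)),
\end{equation}
where
\[
E(p)=\int_1^\infty pe^{-4\pi vp^2}\frac{dv}{\sqrt v}=\tfrac12\sgn(p)-\tfrac12\operatorname{erf}(2\sqrt\pi p),\qquad |E(p)|\leq e^{-4\pi p^2}.
\]
The integral in \eqref{split} is smooth in $z$, since $f_1$ decays exponentially. The form $Q+2p_z^2$ is positive definite. So, after finitely many terms are removed, the series converges locally uniformly with all derivatives. Finally, $p_z(\lambda)$ has no zero if $\lambda\ne0$ is isotropic. This proves (2).

For (3) we have $B=\mathrm M_2(\Q)$. As $H$ is stable under $\SL_2(\Q)$, part (1) reduces us to the cusp $\infty$. Let $y\geq1$. We have
\[
M\coloneqq Q+2p_z^2=\frac{|q_z|^2}{y^2}+p_z^2=t\Big(2a^2y^2+(b+2ax)^2+\frac{2(ax^2+bx+c)^2}{y^2}\Big).
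\]
For $\tau\in\mathcal F$ each term of $\theta$ is $O(v^{3/2}y^{k-1}e^{-M})$, and each term of the series in \eqref{split} is $O(y^{k-1}e^{-M})$. The sum of $e^{-M}$ over a lattice is $O(y)$, which gives the bound $O(y^k)$.

Now let $k=1$. The vectors with $a\neq0$ contribute $O(1)$. For $a=0$ and fixed $b$, split the sum over $c$ into boundedly many arithmetic progressions on which the Schwartz function is constant. On each of them $Q=tb^2$ is fixed and $p_z(\lambda)$ runs through an arithmetic progression. The functions $pe^{-4\pi vp^2}$ and $E(p)$ have integral zero over $\R$. Their sums over any arithmetic progression are therefore bounded by their total variations, which are $O(1)$. The remaining sum over $b$ converges because of the factor $e(tb^2\tau)$ in the first case, and is finite in the second. This proves (3).

For (4), assume first that $p_z(\lambda)\neq0$ for all non-zero $\lambda$ occurring in the series \eqref{split}. We apply \eqref{diff} and Stokes' theorem on $\mathcal F_T$. The boundary term is
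\[
T^{1/2}y^{-2k}\sum_{m\geq0}\ \sum_{Q(\lambda)=m}\varphi_m(\lambda)q_z(\lambda)^ke^{-4\pi Tp_z(\lambda)^2}+o(1),
\]
which tends to $0$. By Proposition \ref{BFprop}(1) we obtain
\[
\partial_{\overline z}\Phi(z,f)=iy^{2k-2}(\theta^*,\xi_{3/2-k}f)=iy^{2k-2}(\vartheta_z,\xi_{3/2-k}f)=iy^{2k-2}\{\vartheta_z,f\}.
\]
The formula follows, for the remaining $z$ by continuity. Its right hand side is holomorphic. It has polynomial growth at the cusps, by the first estimate in (3) applied to $\theta^*$.
\end{proof}

\begin{theorem}\label{image}
The lift maps $H$ onto $\LH$, and taking the cycle is an isomorphism $\LH\to\cZ$.
\end{theorem}

\begin{proof}
By Theorem \ref{properties} we have $\Phi(H)\subset\LH$. By Proposition \ref{BFprop}(3) every $Z\in\cZ$ is of the form $Z(f)$. It remains to show that a form $F\in\LH$ with cycle $0$ is constant.

Such an $F$ is harmonic on all of $\H$. At each cusp the bound $O(y^{2k-2})$ excludes the term $y^{2k-1}$ and all exponentially growing terms from its Fourier expansion. So $F$ is bounded there and $\xi_{2-2k}F$ is a cusp form. Stokes' theorem gives $(\xi_{2-2k}F,\xi_{2-2k}F)=0$. Thus $F$ is a holomorphic modular form of weight $2-2k\leq0$. It is constant, and zero if $k>1$.
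\end{proof}

If $F\in\LH$ has cycle $Z$ and $h\in\cG$, we can now define the \emph{conjugate} $F^h$ as the form with cycle $hZ$. Thus $\Phi(\cdot,f)^h=\Phi(\cdot,hf)$. We abbreviate $F^{r_\varepsilon}$ to $F^\varepsilon$.

\subsection{Local Polynomials}

\begin{proposition}\label{locpol}
Let $F\in\LH$ and let $\iota\in B^\times$ have negative norm. Then $F$ is a local polynomial if and only if $\xi_{2-2k}F=\xi_{2-2k}F^\iota=0$. In this case $F^\gamma$ is a local polynomial for all $\gamma\in B^\times$.
\end{proposition}

\begin{proof}
Let $F$ be invariant under $\Gamma$, with cycle $Z=\sum c(\lambda)J_\lambda$. Fix $z_0\in\H$ off the geodesics. The locally finite sum
\[
P(z)=\frac12\sum_\lambda c(\lambda)\big(\sgn p_z(\lambda)-\sgn p_{z_0}(\lambda)\big)q_z(\lambda)^{k-1}
\]
is a local polynomial with cycle $Z$. It is $O(y^{2k-2})$ in vertical half-strips at each cusp, since only finitely many of the geodesics meet such a set. The polynomials $P|_{2-2k}\gamma-P$ define a class $[Z]\in H^1(\Gamma,\C[z]_{\deg\leq2k-2})$. By Theorem \ref{image}, $F$ is a local polynomial exactly when $[Z]=0$. Since $p_{\overline z}=-p_z$, the same construction on the lower half plane gives the class $-[Z]$. Together with \eqref{pq} this shows that the condition $[Z]=0$ is stable under all of $B^\times$. This proves the last claim and the necessity of the condition.

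Suppose $\xi_{2-2k}F=0$. Then $P-F$ is holomorphic on $\H$ and is an Eichler integral with period class $[Z]$. Its derivative of order $2k-1$ is modular of weight $2k$ and has polynomial growth at the cusps. A non-zero constant term would make $P-F$ grow like $y^{2k-1}$, so this derivative is a cusp form. Hence $[Z]$ lies in the image of $S_{2k}(\Gamma)$ under the Eichler--Shimura map. If also $\xi_{2-2k}F^\iota=0$, we apply this argument to $F^\iota|_{2-2k}\iota$, which has cycle $Z$ on the lower half plane. It shows that $[Z]$ lies in the image of $\overline{S_{2k}(\Gamma)}$. The two images meet only in $0$.
\end{proof}

\section{The Shimura Lift}

\subsection{The Obstruction Space}
By \cite{W1,W2}, the $G$-module $\cC$ is a direct sum of pairwise non-isomorphic irreducible modules $\sigma=\bigotimes_p\sigma_p$. Write the maximal $\sigma$-isotypic quotient of $\cS$ as $\sigma\otimes\Pi_\sigma$. Then $\Pi_\sigma$ is a smooth $O$-module, the restricted tensor product of the analogous local modules $\Theta(\sigma_p)$. We put
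\[
\cU\coloneqq\bigoplus_\sigma\Pi_\sigma .
\]
As $\cC$ is admissible, a given $\varphi$ has non-zero image in only finitely many $\sigma\otimes\Pi_\sigma$. We obtain a surjection $\cS\to\bigoplus_\sigma\sigma\otimes\Pi_\sigma$. Composing with $a_m\otimes1$ gives $O$-maps
\[
\ob_m:\cS\longrightarrow\cU\qquad(m\in\Q_{>0}).
\]
The image of $\ob_m$ is the sum of those $\Pi_\sigma$ for which $a_m|_\sigma\neq0$. By construction, every $G$-map $g:\cS\to\cC$ defines a linear form $\langle g,\cdot\rangle$ on $\cU$ with
\begin{equation}\label{pairing}
a_m(g(\varphi))=\langle g,\ob_m(\varphi)\rangle.
\end{equation}
For $f\in H$ we put $\ob(f)\coloneqq\sum_{m>0}\ob_m(\varphi_m)$, so that $\{g,f\}=\langle g,\ob(f)\rangle$.

We have $\ob_m(n(r)\varphi)=e(-rm)\ob_m(\varphi)$. Comparing with \eqref{weil} and averaging over $r$, we see that $\ob_m(\varphi)$ depends only on the restriction of $\varphi$ to $\Omega_m$. The action of the centre of $\tilde\Gamma$ shows that $\ob_m$ kills functions of parity $(-1)^{k+1}$. By Proposition \ref{BFprop}(3), for all $m$ and $\varphi$ there is therefore an $f\in H$ with
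\begin{equation}\label{realise}
Z(f)=Z(m,\varphi),\qquad\ob(f)=\ob_m(\varphi).
\end{equation}
In particular $\ob:H\to\cU$ is surjective.

\begin{definition}
Let $\cR\subset\cU$ be spanned by all $\ob_m(\varphi)$ for which $\varphi$ vanishes on $\Omega_m\cap V$.
\end{definition}

Part (2) of the next result uses the duality argument of \cite{Bo2}. Restricting attention to cusp forms whose coefficients satisfy all relations among the cycles is an idea from \cite{Br2}.

\begin{proposition}\label{duality}
\leavevmode
\begin{enumerate}
\item $\cR$ is stable under $\cG$, and $\langle\vartheta_z,\cR\rangle=0$ for all $z\in\H$.
\item If $f\in H$ and $\ob(f)\in\cR$, then $\Phi(\cdot,f)\in\Phi(M^!)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The stability follows from Lemma \ref{closure}. If $\varphi$ vanishes on $\Omega_m\cap V$, then the form $f$ in \eqref{realise} has constant lift. Theorem \ref{properties}(4) gives $\langle\vartheta_z,\ob_m(\varphi)\rangle=0$.

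For (2), let $\ell$ be any linear form on $\cZ$ which vanishes on $Z(M^!)$. By Theorem \ref{image} it suffices to show that $\ell(Z(f))=0$. Consider the formal series
\[
g(\varphi)=\sum_{m>0}\ell(Z(m,\varphi))\,e(m\tau)\qquad(\varphi\in\cS).
\]
For each $L$, the linear form $\ell\circ Z$ on $H_{3/2-k,\overline\rho_L}$ is the pairing with a cusp form in $S_{k+1/2,\rho_L}$, by Proposition \ref{BFprop}(2). By part (3) of that proposition, this cusp form is the restriction of $g$ to $\C[L'/L]$. So $g$ is a $\tilde\Gamma$-map $\cS\to\cC$. For $r>0$, \eqref{homog} and \eqref{weil} give
\[
a_m\big(d(r)g(\varphi)\big)=r^{-k-1/2}\ell(Z(r^2m,\varphi))=r^{-3/2}\ell(Z(m,\varphi(r\,\cdot)))=a_m\big(g(d(r)\varphi)\big).
\]
The group $\tilde\Gamma$ and the elements $d(r)$ generate $G_\Q$, which is dense in $G$. Hence $g$ is a $G$-map, and \eqref{pairing} reads $\ell(Z(m,\varphi))=\langle g,\ob_m(\varphi)\rangle$. It follows that $\langle g,\cR\rangle=0$, and so $\ell(Z(f))=\langle g,\ob(f)\rangle=0$.
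\end{proof}

\subsection{Local Theta Lifts}
Let $\omega_{m,p}=\omega_{m,p}^+\oplus\omega_{m,p}^-$ be the Weil representation of $\Mp_2(\Q_p)$ for the unary form $mb^2$, split into even and odd functions. Let $I_p$ be the space of smooth functions on $\PGL_2(\Q_p)$ which are multiplied by $|s|_p$ under left translation by $\begin{psmallmatrix}s&*\\0&1\end{psmallmatrix}$. Its only proper non-zero submodule is the Steinberg representation $\St_p$, and the quotient is trivial. If $B_p=\mathrm M_2(\Q_p)$, then
\[
\varphi^\flat(b)\coloneqq\int_{\Q_p}\varphi([0,b,c])\,dc
\]
defines an $\Mp_2(\Q_p)$-map from the Schwartz space of $V(\Q_p)$ onto $\omega_{t,p}$. So $\varphi\mapsto(g\mapsto(g\varphi)^\flat)$ induces non-zero maps $\Theta(\omega_{t,p}^\pm)\to I_p$.

A non-zero $\Theta(\sigma_p)$ has finite length and a unique irreducible quotient $\theta(\sigma_p)$ \cite{Ku1,GT}. For split $B_p$, Waldspurger \cite{W1,W2} determined it as a representation of $\PGL_2(\Q_p)$. Irreducible principal series go to irreducible principal series, and special representations go to twists of $\St_p$. Further, $\theta(\omega_{m,p}^+)=\eta_{m,p}\circ\det$ and $\theta(\omega_{t,p}^-)=\St_p$. The remaining $\sigma_p$ with non-zero lift are supercuspidal, and so are their lifts. We need the following standard complement.

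\begin{lemma}\label{local}
A non-zero $\Theta(\sigma_p)$ is irreducible, unless $B_p$ is split and $\sigma_p\cong\omega_{t,p}^+$. For split $B_p$ the above maps give $\Theta(\omega_{t,p}^+)\cong I_p$ and $\Theta(\omega_{t,p}^-)\cong\St_p$.
\end{lemma}

\begin{proof}
If $B_p$ is not split, the orthogonal group is compact. Then $\Theta(\sigma_p)$ is semisimple and hence irreducible. Otherwise let $j(\cdot)$ denote the dimension of the Jacquet module. Kudla's filtration of the Jacquet module of the Weil representation \cite{Ku1} has two steps here. The quotient is $\omega_{t,p}$, and the submodule is induced from the regular representation of the torus of $\Mp_2(\Q_p)$ on genuine functions. Hence
\[
j(\Theta(\sigma_p))\leq j(\sigma_p)+\dim\operatorname{Hom}(\omega_{t,p},\sigma_p).
\]
By the list above, the right hand side is $j(\theta(\sigma_p))$ unless $\sigma_p\cong\omega_{t,p}^+$. In that case it is $2=j(I_p)$. Moreover $\Theta(\omega^+_{t,p})\to I_p$ is onto, because the characteristic function of the integral triples $[a,b,c]$ gives a non-zero spherical vector. In all cases, therefore, the kernel of the surjection to $\theta(\sigma_p)$ or $I_p$ has zero Jacquet module. It is then supercuspidal and a direct summand. It vanishes because the irreducible quotient is unique.
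\end{proof}

\subsection{Waldspurger's Theorems}
For $k=1$ the unary theta series $\sum_{b\in\Q}b\,\phi(b)e(mb^2\tau)$, with $\phi$ a Schwartz function on $\A_f$, span the summands
\[
\sigma(m,S)=\bigotimes_{p\in S}\omega_{m,p}^-\otimes\bigotimes_{p\notin S}\omega_{m,p}^+
\]
of $\cC$. Here $m\in\Q_{>0}$ is taken modulo squares and $S$ is a finite set of primes of odd cardinality. The form $a_n$ is non-zero on $\sigma(m,S)$ exactly when $n/m$ is a square. For $k>1$ there are no unary summands.

Let $\cA$ be the set of the other summands $\sigma$ with $\Pi_\sigma\neq0$. Their local components are never even Weil representations, so $\Pi_\sigma$ is irreducible by Lemma \ref{local}. Below, $L$-functions and central root numbers are those of the Jacquet--Langlands transfer.

\begin{theorem}[Waldspurger \cite{W1,W2}]\label{wald}
Let $\sigma\in\cA$.
\begin{enumerate}
\item The restriction of $\Pi_\sigma$ to $B(\A_f)^\times$ is the finite part of a cuspidal automorphic representation $\pi=\pi_\sigma$ of weight $2k$ and trivial central character. The map $\sigma\mapsto\pi_\sigma$ is a bijection from $\cA$ to the set of such representations with $\epsilon(\pi)=1$.
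\item The element $-1\in\Orth(V)(\Q_p)$ acts on $\Pi_\sigma$ by $\epsilon(B_p)\epsilon(\pi_p)$.
\item We have $a_m|_\sigma\neq0$ if and only if $L(\frac12,\pi\otimes\eta_m)\neq0$ and
\[
\epsilon(\pi_p\otimes\eta_{m,p})\,\eta_{m,p}(-1)=\epsilon(B_p)\,\epsilon(\pi_p)\quad\text{for all }p.
\]
\item The global theta lift to $\Orth(V)$ of the automorphic representation generated by $\sigma$ is non-zero if and only if $L(\frac12,\pi)\neq0$.
\end{enumerate}
\end{theorem}

See \cite[Section~3]{BM} and \cite{Ku3} for summaries, and \cite{GS} for (2). Let $\cA^*$ consist of the $\sigma\in\cA$ with $L(\frac12,\pi_\sigma)\neq0$. The value of $\chi_m$ at $-1\in\Orth(V)(\Q_p)$ is $\eta_{m,p}(-1)\epsilon(B_p)$. So by (1) and (2) we can restate (3) as
\begin{equation}\label{criterion}
a_m|_\sigma\neq0\quad\Longleftrightarrow\quad\Pi_\sigma\otimes\chi_m\cong\Pi_{\sigma'}\ \text{ for some }\sigma'\in\cA^*.
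\end{equation}
We need (4) for our particular kernel. The argument is Howe's, by minimal degree in the Fock model.

\begin{lemma}\label{nonzero}
If $\sigma\in\cA^*$, then $\langle\vartheta_z,\Pi_\sigma\rangle\neq0$ for some $z\in\H$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\C[X_1,X_2,X_3]$ be the Fock model of the Weil representation at infinity, with $X_3$ belonging to the negative line. The monomial $X_1^{d_1}X_2^{d_2}X_3^{d_3}$ has weight $\frac12+d_1+d_2-d_3$. Up to constants and terms of lower degree, the raising operator multiplies by $X_1^2+X_2^2$, and two elements of $\mathfrak{so}(2,1)$ multiply by $X_1X_3$ and $X_2X_3$. The kernel $\theta^*$ comes from one of the polynomials $(X_1\pm iX_2)^k$, which are interchanged by $\Orth(2)$.

Let $\mathcal P_0$ consist of those $P$ for which the theta function of $P\otimes\varphi$ is orthogonal to the holomorphic forms in $\sigma$, for all $\varphi\in\cS$ and at all points of $\Orth(V)(\A)$. This space is stable under $\mathfrak{so}(2,1)$ and $\Orth(2)$. It contains the image of the raising operator and all monomials of weight other than $k+\frac12$.

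Suppose the lemma fails. Since $\Orth(V)(\Q)$ meets every component of $\Orth(V)(\R)$, we then have $(X_1\pm iX_2)^k\in\mathcal P_0$. A homogeneous polynomial of weight $k+\frac12$ is a combination of these two and of multiples of $X_1^2+X_2^2$, $X_1X_3$ and $X_2X_3$. Induction on the degree gives $\mathcal P_0=\mathcal P$. So the global theta lift vanishes, contrary to Theorem \ref{wald}(4).
\end{proof}

\subsection{The Cusps}
For $k=1$ let $\cU_\partial\coloneqq\bigoplus_S\Pi_{\sigma(t,S)}$, and for $k>1$ let $\cU_\partial\coloneqq0$. This space lies in the image of $\ob_t$. It is therefore zero if $B$ is a division algebra, as then $\Omega_t=\emptyset$. If $m/t$ is a square, then $\Omega_m\cap V$ is dense in $\Omega_m$, so $m$ contributes nothing to $\cR$. Hence
\begin{equation}\label{Rboundary}
\text{the projection of $\cR$ to $\cU_\partial$ is zero.}
\end{equation}
We also note that $-1\in\Orth(V)(\Q_p)$ acts on $\cS$ as a fixed multiple of a central element of $\Mp_2(\Q_p)$, which has opposite signs on $\omega_{m,p}^+$ and $\omega_{m,p}^-$. So for fixed $m$ the modules $\Pi_{\sigma(m,S)}$ have distinct central characters.

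Now let $k=1$ and $B=\mathrm M_2(\Q)$. Define $\varphi^\flat$ by integrating over $\A_f$, with $\widehat\Z$ of volume one. Then
\[
\beta(\varphi)\coloneqq\sum_{b\in\Q}b\,\varphi^\flat(b)e(tb^2\tau)
\]
is a $G$-map $\cS\to\cC$, and $\langle\beta,\cdot\rangle$ factors through the projection to $\cU_\partial$.

\begin{lemma}\label{cusps}
\leavevmode
\begin{enumerate}
\item For large $y$, the sum of the jumps of $x\mapsto\Phi(x+iy,f)$ over a period, divided by the length of the period, is $\langle\beta,\ob(f)\rangle$.
\item The map $w\mapsto(g\mapsto\langle\beta,gw\rangle)$ from $\cU_\partial$ to $I\coloneqq\bigotimes_pI_p$ sends $\Pi_{\sigma(t,S)}$ isomorphically onto $\bigotimes_{p\in S}\St_p\otimes\bigotimes_{p\notin S}I_p$.
\item If $w\in\cU_\partial$ and $\langle\beta,hw\rangle=0$ for all $h\in\cG$, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $y$ only the vectors $\lambda=[0,b,c]$ give jumps, and $J_\lambda$ jumps by $\sgn(b)$ at $x=-c/b$. Over a sufficiently divisible period of length $l$, the entry $c$ runs through an interval of length $|b|l$. The values $\varphi_m([0,b,c])$ on it add up to $|b|l\varphi_m^\flat(b)$. This gives (1). Part (2) is Lemma \ref{local}.

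For (3), let $D$ be the diagonal torus of $\PGL_2(\A_f)$. It acts on $\beta$ by scalars, and $O=D\cG$. So $\langle\beta,hw\rangle=0$ for all $h\in O$. The centre of $O$ separates the components of $w$, and each of them vanishes by (2).
\end{proof}

\section{The Converse Theorem}

The following lemma shows that $\cR$ is large. Its second part moves any class in a module $\Pi_\sigma$, $\sigma\in\cA$, to a twist with non-vanishing central value.

\begin{lemma}\label{moving}
\leavevmode
\begin{enumerate}
\item If $k=1$ and $m/t$ is not a square, then $\Pi_{\sigma(m,S)}\subset\cR$.
\item If $\sigma\in\cA$, $\sigma'\in\cA^*$ and $\Pi_\sigma\otimes\chi_m\cong\Pi_{\sigma'}$, then $\Pi_\sigma\subset\cR+\Pi_{\sigma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a general fact. Let $M\subset M_1\oplus M_2$ be a submodule which projects onto $M_1$, and suppose that $M_1$ and $M_2$ have no irreducible subquotient in common. Then $M_1\subset M$, because $M_1/(M\cap M_1)$ is a subquotient of both.

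In (1) put $\sigma=\sigma(m,S)$ and assume $\Pi_\sigma\neq0$. In both parts $a_m|_\sigma\neq0$, in the second by \eqref{criterion}. In particular $\Omega_m\neq\emptyset$. By Lemma \ref{closure},
\[
\varphi\longmapsto\big(\ob_m(\varphi),\ \ob_m(e_m\varphi)\big)
\]
is an $O$-map from the Schwartz space of $\Omega_m$ to $\ob_m(\cS)\oplus(\ob_m(\cS)\otimes\chi_m)$. Its image projects onto the summand $\Pi_\sigma$ of the first factor. The function $\varphi-e_m\varphi$ vanishes at the rational points, so
\begin{equation}\label{relation}
\ob_m(\varphi)-\ob_m(e_m\varphi)\in\cR.
\end{equation}

For (1), choose a prime $p$ at which $B$ is split and $m/t$ is not a square. By Lemma \ref{local}, $\PGL_2(\Q_p)$ acts on each $\Pi_{\sigma(m,S')}$ by the non-trivial character $\eta_{m,p}\circ\det$. It acts trivially on their twists by $\chi_m$. On the modules coming from $\cA$, and on their twists, it acts by multiples of infinite-dimensional irreducible representations. The sets $S'\neq S$ give different central characters. So $\Pi_\sigma$ shares no irreducible subquotient with any other summand of the target. For each $w\in\Pi_\sigma$ the pair $(w,0)$ therefore lies in the image, and $w\in\cR$ by \eqref{relation}.

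For (2), the module $\Pi_\sigma$ is irreducible, and almost all its local components are irreducible principal series. So it is not a subquotient of a unary summand or of a twist of one. By Theorem \ref{wald}(1), the only other summand of the target isomorphic to it is $\Pi_{\sigma'}\otimes\chi_m$ in the second factor. We divide by this summand and apply the general fact. For each $w\in\Pi_\sigma$ we find $w'\in\Pi_{\sigma'}$ such that $(w,w')$ lies in the image. Then $w-w'\in\cR$.
\end{proof}

Call $\sigma,\sigma'\in\cA$ \emph{equivalent} if $\Pi_{\sigma'}\cong\Pi_\sigma\otimes\chi$ for some $\chi\in\cX$. Every $\sigma$ has a non-zero Fourier coefficient, so every class meets $\cA^*$ by \eqref{criterion}. We choose a set of representatives $\cA_0\subset\cA^*$ and put $\cU_0\coloneqq\bigoplus_{\sigma\in\cA_0}\Pi_\sigma$.

\begin{proposition}\label{decomposition}
\leavevmode
\begin{enumerate}
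\item The modules $\Pi_\sigma\otimes\chi$, for $\sigma\in\cA_0$ and $\chi\in\cX$, are pairwise non-isomorphic.
\item If $w\in\cU_0$ and $\langle\vartheta_z,hw\rangle=0$ for all $z\in\H$ and $h\in\cG$, then $w=0$.
\item $\cU=\cR\oplus\cU_\partial\oplus\cU_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) we must show that $\Pi_\sigma\otimes\chi\cong\Pi_\sigma$ forces $\chi=1$. On $B(\A_f)^\times$ the character $\chi$ is $\eta\circ\nrd$, where $\eta$ is quadratic and even. A holomorphic newform of weight at least $2$ has no self-twist by a real quadratic field \cite{Ri}, so $\eta=1$. Comparing central characters shows that $\chi$ is also trivial on $\prod_p\{\pm1\}$.

For (2), write $w=\sum w_\sigma$ and let $K\subset O$ be an open subgroup fixing $w$. Fix $z$ and put $\phi_\sigma(h)=\langle\vartheta_z,hw_\sigma\rangle$ for $h\in O$. Then $\sum\phi_\sigma$ vanishes on $\cG K$. The characteristic function of $\cG K$ is the average of the finitely many $\chi\in\cX$ which are trivial on $K$. Summing over these $\chi$, we get
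\[
\sum_{\sigma,\chi}\chi(h)\phi_\sigma(h)=0\qquad\text{for all }h\in O.
\]
Under right translation $\chi\phi_\sigma$ generates either zero or a copy of $\Pi_\sigma\otimes\chi$. By (1), every $\phi_\sigma$ is zero. This holds for all $z$, and $\Pi_\sigma$ is irreducible. So Lemma \ref{nonzero} gives $w_\sigma=0$.

For (3), let $\sigma\in\cA$ have representative $\sigma_0\in\cA_0$, with $\Pi_{\sigma_0}\cong\Pi_\sigma\otimes\chi$. If $\chi$ is some $\chi_m$, then $\Pi_\sigma\subset\cR+\Pi_{\sigma_0}$ by Lemma \ref{moving}(2). Otherwise $\chi=\chi_{m'}\chi_{m''}$. Choose $m$ with $a_m|_\sigma\neq0$, and let $\sigma'$ be as in \eqref{criterion}. Then $\Pi_{\sigma_0}\cong\Pi_{\sigma'}\otimes\chi_{mm'm''}$, and two applications of the lemma give the same inclusion. Together with Lemma \ref{moving}(1), this shows that the three spaces span $\cU$. By (2) and Proposition \ref{duality}(1) we have $\cR\cap\cU_0=0$. In view of \eqref{Rboundary}, the sum is direct.
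\end{proof}

\begin{theorem}\label{converse}
For $F=\Phi(\cdot,f)\in\LH$ the following are equivalent.
\begin{enumerate}
\item $F$ is the lift of a weakly holomorphic form for some even lattice in $V$.
\item $\xi_{2-2k}F^h=0$ for all $h\in\cG$.
\item $F^h$ is a local polynomial for all $h\in\cG$.
\item $\ob(f)\in\cR$.
\end{enumerate}
If $B=\mathrm M_2(\Q)$, it suffices to take $h=r_\varepsilon$ in (3). There is an isomorphism of $\cG$-modules
\begin{equation}\label{quotient}
\LH/\Phi(M^!)\cong\cU_\partial\oplus\cU_0.
\end{equation}
\end{theorem}

\begin{proof}
Since $\cG$ preserves $M^!$, Theorem \ref{properties}(4) shows that (1) implies (2). Proposition \ref{locpol} shows that (2) and (3) are equivalent. By Proposition \ref{duality}(2), (4) implies (1).

Assume (2) and (3), and write $\ob(f)=w_\cR+w_\partial+w_0$ according to Proposition \ref{decomposition}(3). Suppose first that $\cU_\partial\ne0$, so that $k=1$ and $B=\mathrm M_2(\Q)$. Each $F^h$ is then periodic and locally constant, so its jumps over a period add up to zero. Lemma \ref{cusps}(1) and \eqref{Rboundary} give $\langle\beta,hw_\partial\rangle=0$ for all $h\in\cG$. Thus $w_\partial=0$ by Lemma \ref{cusps}(3). In every case we now have
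\[
\langle\vartheta_z,hw_0\rangle=\langle\vartheta_z,\ob(hf)\rangle=\tfrac12\overline{\xi_{2-2k}F^h(z)}=0\qquad(h\in\cG).
\]
So $w_0=0$ by Proposition \ref{decomposition}(2), which proves (4).

The statement about $r_\varepsilon$ follows from Propositions \ref{action} and \ref{locpol}. Finally, $\Phi$ and $\ob$ are surjective, so the equivalence of (1) and (4) identifies the left hand side of \eqref{quotient} with $\cU/\cR$.
\end{proof}

\section{Modular Curves}

From now on $B=\mathrm M_2(\Q)$ and $\iota=\diag(-1,1)$. Note that $r_{-1}=-\iota$ on $V$. Condition (3) of Theorem \ref{converse} does not involve $t$. Hence $\Phi(M^!)$ is independent of $t$, and we may take $t=1$.

\begin{corollary}\label{twocases}
\leavevmode
\begin{enumerate}
\item Let $F$ be a finite sum of lifts $\Phi_{\Delta,r,k}(z,f)$ of level $N$, where $\Delta$, $r$ and $f$ may vary. Then $F\in\Phi(M^!)$ if and only if $\xi_{2-2k}F=0$.
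\item If $F\in\LH$ is a local polynomial for $\Gamma(p^n)$, then $F\in\Phi(M^!)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) only the sufficiency needs proof. The cycle of $F$ is a linear combination of cycles
\[
Z_{\Delta,D,\varrho}=\sum_{\substack{a,b,c\in\Z,\ b^2-4Nac=D\\ b\equiv\varrho\ (2N)}}\chi_\Delta([Na,b,c])\,J_{[Na,b,c]},
\]
where $\chi_\Delta$ now denotes the genus character, and $\Delta$ and $D/\Delta$ are squares modulo $4N$. By the explicit formula in \cite[Section~I.2]{GKZ}, the value of $\chi_\Delta$ on forms of discriminant $D$ depends only on $a$ and $c$ modulo $\Delta$. Hence $r_\varepsilon Z_{\Delta,D,\varrho}=Z_{\Delta,D,\varepsilon\varrho}$.

Let $d$ be the exact divisor of $N$ made up of the primes with $\varepsilon_p=-1$. The Atkin--Lehner involution $W_d$ preserves $\chi_\Delta$ and also replaces $\varrho$ by $\varepsilon\varrho$. So $F^\varepsilon=F|_{2-2k}W_d$, and $\xi_{2-2k}F^\varepsilon=0$ for all $\varepsilon$. Since $(F^\varepsilon)^\iota=(-1)^kF^{-\varepsilon}$, every $F^\varepsilon$ is a local polynomial by Proposition \ref{locpol}. Now apply Theorem \ref{converse}.

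In (2) we average over the closure of $\Gamma(p^n)$. This lets us assume that the Schwartz functions defining the cycle are invariant under $\prod_{l\neq p}\SL_2(\Z_l)$. A non-degenerate binary quadratic form over $\Q_l$ has an automorph in $\GL_2(\Z_l)$ of determinant $-1$: take the reflection in a vector of $\Z_l^2$ whose value has minimal valuation. So $[a,b,c]$ and $[a,-b,c]$ are equivalent under $\SL_2(\Z_l)$. It follows that $F^\varepsilon$ depends only on $\varepsilon_p$. It equals $F$ or $(-1)^kF^\iota$, and both are local polynomials.
\end{proof}

\begin{example}\label{farey}
Let $k=1$. Let $F$ be the sum of the characteristic functions of the $\Gamma(6)$-translates of the ideal triangle with vertices $0,1,\infty$, each taken with value $\frac12$ on the edges. Its cycle is the sum of $J_\lambda$ over the $\Gamma(6)$-orbits of $[0,1,0]$, $[0,-1,1]$ and $[1,-1,0]$.

The lattice $\Lambda=\{[6a,12b,6c]\mid a,b,c\in\Z\}$ is stable under $\SL_2(\Z)$. Every integral form of discriminant $1$ is $[\alpha\gamma,1+2\beta\gamma,\beta\delta]$ for some $\begin{psmallmatrix}\alpha&\beta\\\gamma&\delta\end{psmallmatrix}\in\SL_2(\Z)$, and it lies in $[0,1,0]+\Lambda$ exactly when this matrix lies in $\pm\Gamma(6)$. So each of the three orbits consists of all forms of discriminant $1$ in a coset of $\Lambda$. Thus $F$ is of congruence type, and it is a theta lift by Theorem \ref{image}.

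Take $\varepsilon\equiv5\pmod{12}$. The cycle of $F^\varepsilon$ is given by the cosets of $[0,5,0]$, $[0,7,1]$ and $[1,7,0]$. A geodesic ends at the cusp $-3/2$ when $9a-6b+4c=0$. Modulo $6$ this is impossible in the last two cosets, while the first contains the solution $[6,17,12]$. Move the cusp to $\infty$ by an element of $\SL_2(\Z)$. The solutions become forms $[0,\pm1,c]$ in a single coset of $\Lambda$, so they all have the same sign. The jumps over a period therefore do not add up to zero. Hence $F^\varepsilon$ is not locally constant, and $F\notin\Phi(M^!)$.
\end{example}

\begin{theorem}\label{codim}
Let $LP(N)$ be the space of $\Gamma_0(N)$-invariant local polynomials in $\LH$. Then $LP(N)\cap\Phi(M^!)$ has codimension \eqref{formula} in $LP(N)$. This number is zero for all $k$ if and only if $N$ has at most one prime factor.
\end{theorem}

\begin{proof}
Let $K\subset\GL_2(\widehat\Z)$ consist of the matrices which are upper triangular modulo $N$. Its subgroup $K^1$ of determinant one is the closure of $\Gamma_0(N)$. Taking $K^1$-invariants is exact on smooth modules. Put $\operatorname{Sh}(w)(z)=\overline{\langle\vartheta_z,w\rangle}$. By \eqref{quotient}, Theorem \ref{properties}(4) and Proposition \ref{locpol}, we have to find the dimension of
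\begin{equation}\label{kernel}
\big\{w\in(\cU_\partial\oplus\cU_0)^{K^1}\ \big|\ \operatorname{Sh}(w)=\operatorname{Sh}(\iota w)=0\big\}.
\end{equation}
By Theorem \ref{properties}, the family $(\operatorname{Sh}(gw))_{g\in\PGL_2(\A_f)}$ is an adelic holomorphic modular form of weight $2k$, which depends equivariantly on $w$. Comparing irreducible constituents, we see that it is a cusp form for $w\in\cU_0$ and an Eisenstein series for $w\in\cU_\partial$. So the two summands can be treated separately.

\textbf{The summand $\cU_0$.} The space $\cU_0^{K^1}$ is the direct sum of the spaces
\[
\Pi_\sigma^\eta=\{w\in\Pi_\sigma\mid hw=\eta(\det h)w\ \text{ for }h\in K\},
\]
where $\sigma\in\cA_0$ and $\eta$ runs over the Hecke characters with $\eta^2=1$. Such a space is non-zero exactly when $\pi_\sigma\otimes\eta$ is the representation $\pi$ of a newform $g$ with $N_g\mid N$. In that case we say that $(\sigma,\eta)$ belongs to $g$. By Lemma \ref{nonzero} and multiplicity one, $\operatorname{Sh}$ then maps $\Pi_\sigma^\eta$ bijectively onto the span of the forms $g(dz)$ with $d\mid N/N_g$. The element $\iota\in K$ acts on $\Pi_\sigma^\eta$ by the parity $\eta_\infty(-1)$. So if $n_+$ even and $n_-$ odd pairs belong to $g$, then $g$ contributes
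\begin{equation}\label{contribution}
\sigma_0(N/N_g)\big(\max(n_+-1,0)+\max(n_--1,0)\big)
\end{equation}
to the dimension of \eqref{kernel}.

To count the pairs, put $s_p(\eta)=\epsilon(\pi_p\otimes\eta_p)\eta_p(-1)$. This sign is independent of $\eta_p$ if $\pi_p$ is a principal series, and it takes both values if $\pi_p$ is square-integrable \cite{W2}. So there are $2^{s(g)}$ possible sign vectors $(s_p)_p$. We also have
\begin{equation}\label{product}
\epsilon(\pi\otimes\eta)=(-1)^k\eta_\infty(-1)\prod_ps_p(\eta).
\end{equation}
The left hand side is $1$ for a pair belonging to $g$, so the sign vector of a pair determines its parity.

We claim that each possible sign vector comes from exactly one pair. By weak approximation and \eqref{product}, it is attained by some $\eta$ with $\epsilon(\pi\otimes\eta)=1$. Then $\pi\otimes\eta=\pi_\sigma$ for some $\sigma\in\cA$. The characters of the same parity as $\eta$ are the $\eta\eta_m$. By Theorem \ref{wald}(1) and (2), $\eta\eta_m$ has the same sign vector as $\eta$ if and only if $\Pi_\sigma\otimes\chi_m\cong\Pi_{\sigma'}$ for some $\sigma'\in\cA$. As $B$ is split, $\cX$ consists of the $\chi_m$. By Proposition \ref{decomposition}(1), exactly one of them gives $\sigma'\in\cA_0$. This proves the claim.

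If $s(g)=0$, there is a single pair. Otherwise $n_+=n_-=2^{s(g)-1}$. So \eqref{contribution} gives the first term of \eqref{formula}.

\textbf{The summand $\cU_\partial$.} Here $k=1$. Let $w=\ob(f)\in\cU_\partial$ and $F=\Phi(\cdot,f)$. The jumps of $F$ are constant, so its derivatives extend smoothly across the geodesics. For large $y$ the mean of $F$ over a period is therefore linear in $y$. It is also bounded, hence constant. By Lemma \ref{cusps}(1) the mean of $\partial_xF$ is $-\langle\beta,w\rangle$. So the constant term of $\partial_{\overline z}F$ at $\infty$ is $-\frac12\langle\beta,w\rangle$.

It follows that the Eisenstein series $\operatorname{Sh}(w)$ is zero if and only if $\langle\beta,\gamma w\rangle=0$ for all $\gamma\in\SL_2(\Q)$. As $\mathbb P^1(\Q)$ is dense in $\mathbb P^1(\A_f)$, this means that $w$ lies in the kernel of the map $\cU_\partial\to I$ of Lemma \ref{cusps}(2). This kernel is stable under $\iota$. The invariants of $I_p$ and $\St_p$ have dimensions $c_p$ and $c_p-1$. Hence
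\[
\dim\cU_\partial^{K^1}=\sum_{\#S\text{ odd}}\ \prod_{p\in S}(c_p-1)\prod_{p\notin S}c_p=\frac12\Big(\prod_{p\mid N}(2c_p-1)-1\Big).
\]
The image of $\cU_\partial$ in $I$ is the kernel of the quotient map $I\to\C$, and its invariants have dimension $\prod_{p\mid N}c_p-1$. The difference is the second term of \eqref{formula}.

That term can be rewritten as $\sum_T(2^{\#T-1}-1)\prod_{p\in T}(c_p-1)$, where $T$ runs over the non-empty sets of prime factors of $N$. It is positive exactly when $N$ has at least two prime factors. If $N$ has at most one, then $s(g)\leq1$ for all $g$, and the first term vanishes as well.
\end{proof}

\end{document}
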